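\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bZ}{\mathbf Z}

\title{Homodyne tomography is nearly optimal\\ among all Gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homodyne tomography measures light pulses one at a time, at random phases. Gaussian optics allows far more: all the pulses may be stored, squeezed, entangled with one another and measured piecemeal, with every operation depending on earlier results. We prove that none of this improves on homodyne tomography by more than a logarithmic factor in two basic estimation problems. For states of $m$ modes with fewer than $N$ photons in each, so of dimension $d=N^m$, every Gaussian protocol needs $d^3/\varepsilon^2$ copies, up to logarithms, to reach trace norm error $\varepsilon$. The pattern function estimator attains this number, whereas unrestricted measurements need only $d^2/\varepsilon^2$. For a Wigner function of Sobolev smoothness $\beta>m$, no Gaussian protocol beats the Radon transform rate $n^{-2\beta/(2\beta+3m)}$, again up to logarithms, although single-copy parity measurements do. Both results come from a bound on the Fisher information of arbitrary adaptive collective Gaussian measurements.
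\end{abstract}

\section{Introduction}

Since the experiment of \cite{Smithey}, the usual way to find the quantum state of a light beam has been to prepare it many times and to measure, on each pulse, a linear combination of the two field amplitudes. The data are one-dimensional projections of the Wigner function. \cite{AGG} presented this as a nonparametric inverse problem, proved consistency of pattern function and maximum likelihood estimators, and asked for optimal rates. Rates were subsequently obtained by \cite{GA}, \cite{BGA} and \cite{ABM}, among others. In all this work the experiment is fixed and only the estimator is optimized.

A quantum statistician also chooses the experiment, and the choice matters. A state of dimension $d$ can be estimated to trace norm accuracy $\varepsilon$ from order $d^2/\varepsilon^2$ copies if they are measured together \citep{OW,Haah}. Order $d^3/\varepsilon^2$ are needed if they are measured separately, even adaptively \citep{CHLLS}. Now the equipment of a homodyne laboratory is well able to measure copies together. Beam splitters and squeezers entangle any number of pulses, and feed-forward lets one result steer the treatment of the pulses still in storage. We call any such procedure a Gaussian protocol. Can a Gaussian protocol collect the gain from collective measurement? Can it at least avoid the ill-posedness of the Radon transform?

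We show that both answers are negative. Up to logarithmic factors, the estimators described by Artiles, Gill and Gu\c t\u a are minimax not only for homodyne data but over all Gaussian experiments. The protocols covered have unlimited squeezing, unlimited quantum memory and any number of rounds.

The closest earlier results are of two kinds. \cite{Mele} bound the number of copies needed for general energy-constrained states, with no restriction on the measurement. \cite{ChenMele} prove that Gaussian measurements are suboptimal for learning \emph{Gaussian} states of many modes; see also \cite{CGYZ} for the dependence on energy. Their proof, like the separations of \cite{SW} and \cite{Arulandu}, rests on the fact that Gaussian measurements cannot do better than an observer who sees the Wigner function, for instance through samples from it. That argument is too weak here. For the states we use, such an observer needs only $d^2/\varepsilon^2$ samples. The missing factor $d$ has to come from the uncertainty principle. For separate measurements a factor of this kind is supplied by the information inequality of \cite{GM}, but that inequality is false for collective measurements. Our main tool replaces it for collective Gaussian ones.

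The idea is as follows. Measuring a quadrature gives the system a random kick in the conjugate direction, and the kick averages away most of the fine structure of a Wigner function. In a collective measurement one kick moves many copies at once, and their fine structures might conspire to resist the averaging. We write the Wigner function as a mixture in which only a small random set of copies carries any fine structure. An inequality for intersecting families of sets then shows that, whenever a copy is about to reveal much, there are kicks which displace only a bounded number of the structured copies by more than their resolution. Our way of choosing the moment for these kicks is related to the treatment of pairs of variables in the level-one inequality for parity decision trees \citep{BTW,GTW}.

Section \ref{sec.background} states the problem and reduces it to a classical one. Section \ref{sec.info} proves the information inequality. Section \ref{sec.estimation} applies it to the density matrix and to the Wigner function. The upper bounds there are elementary and are included for comparison; the contribution of the paper is the lower bounds. We close with open problems.

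\section{Physical background}\label{sec.background}

\subsection{Summary of statistical problem}

We receive $n$ copies of an unknown state $\rho$ of $m$ modes. We choose a Gaussian protocol, defined below, and an estimator based on its results. The \emph{Gaussian minimax risk} over a class of states is the infimum, over both choices, of the maximal risk. Table \ref{tbl} summarizes the outcome.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Homodyne & Gaussian protocols & Non-Gaussian\\
 & (upper bound) & (lower bound) & (upper bound)\\
\hline
Copies, dimension $d$ & $d^3/\varepsilon^2$ & $d^3/\varepsilon^2$ & $d^2/\varepsilon^2$\\
Copies, energy $E$, fixed $\varepsilon$ & $E^{3m}$ & $E^{3m}$ & $E^{2m}$\\
Risk, Wigner function & $n^{-2\beta/(2\beta+3m)}$ & $n^{-2\beta/(2\beta+3m)}$ & $n^{-2\beta/(2\beta+2m)}$\\
\hline
\end{tabular}
\caption{Orders of magnitude, with logarithms omitted in the lower bounds. See Theorem \ref{th.trace}, Corollary \ref{cor.energy} and Theorem \ref{th.wigner}.}\label{tbl}
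\end{table}

Throughout, $m$ is fixed and $k=2m$. Positive constants $c,C$ depend only on $m$ unless stated otherwise, and may change from line to line.

\subsection{Gaussian systems and measurements}

The quadratures $\bZ=(\mathbf Q_1,\mathbf P_1,\dots,\mathbf Q_m,\mathbf P_m)$ satisfy $[\bZ_a,\bZ_b]=\ii J_{ab}$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We use the same letter $J$ for any number of modes. With $U(u)=\exp(\ii u\cdot\bZ)$, the Wigner function is defined by
\[
\Tr\rho\,U(u)=\int W_\rho(z)e^{\ii u\cdot z}\,dz .
\]
The vacuum has the normal density $W_0$ with covariance $I/2$. A Gaussian unitary is one that transforms $\bZ$ by an affine symplectic map.

\begin{definition}
A \emph{Gaussian protocol} acts on $\rho^{\otimes n}$ together with any finite number of auxiliary modes in the vacuum. It has finitely many steps. In each step a Gaussian unitary is applied to all remaining modes, then $\mathbf Q$ is measured on one of them and that mode is discarded. The unitary may depend measurably on all earlier results and on an independent random variable.
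\end{definition}

This includes homodyne and heterodyne detection, arbitrary joint Gaussian measurements, squeezed or entangled auxiliary light, teleportation, amplification and loss. None of our bounds depends on the number of steps or of auxiliary modes.

\subsection{A classical model}

Let $z=(z_0,z_1,\dots,z_n)$ be a random vector with independent blocks, where $z_1,\dots,z_n\in\R^k$ and $z_0$ has any even dimension. A \emph{query scheme} observes $y_t=v_t\cdot z$ for $t=1,\dots,t_*$. Here $v_t$ is a measurable function of $y_1,\dots,y_{t-1}$, and along every sequence of answers
\begin{equation}\label{eq.isotropy}
v_t\cdot Jv_{t'}=0\qquad\text{for all }t,t'.
\end{equation}
A randomized scheme is one drawn at random, independently of $z$. The next lemma is the simulation of \cite{ME} and \cite{Veitch}, with the commutation relations retained.

\begin{lemma}\label{lem.classical}
If $W_\rho\ge0$, the results of a Gaussian protocol can be generated by a randomized query scheme in which $z_1,\dots,z_n$ have density $W_\rho$ and $z_0$ is centred normal with covariance $I/2$.
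\end{lemma}

\begin{proof}
A Gaussian unitary changes the variables of the Wigner function by an affine symplectic map. Measuring $\mathbf Q$ on one mode samples the corresponding coordinate. The new Wigner function of the other modes is their conditional density given that coordinate. So each result is an affine function of the initial point $z$, with coefficients determined by the past, and its constant term can be subtracted. Later results are built from modes other than the one just measured. Symplectic maps preserve $J$, so this gives \eqref{eq.isotropy}.
\end{proof}

Multiplying $z$ by a scalar preserves \eqref{eq.isotropy}. We shall also use Wigner functions of the form $wf+(1-w)f'$, where $f$ is a probability density and $f'$ is a known mixture of translates of $W_0$. In that case we first draw the component of each copy and treat it as part of the randomization. Copies from $f'$ are then known translates of extra coordinates of $z_0$. What remains is a randomized scheme with at most $n$ blocks of density $f$, and $wn$ of them on average. The density $f$ need not itself be a Wigner function.

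\section{The information in a Gaussian measurement}\label{sec.info}

\subsection{A normal density with ripples}

Let $R\ge R_0$, where $R_0$ is a sufficiently large constant. Let $\Xi$ contain one point from each pair $\pm\xi\in\Z^k$ with $R/2\le|\xi|\le R$. Its cardinality $D$ is of order $R^{2m}$. With $\gamma$ the standard normal density on $\R^k$, put for $\theta\in\R^\Xi$
\[
g_\theta(z)=\sum_{\xi\in\Xi}\theta_\xi\sin(\xi\cdot z),\qquad
f_\theta=\gamma\,(1+g_\theta),\qquad
G_\theta(z)=\sum_{\xi\in\Xi}\theta_\xi\,e^{|\xi|^2/(2R^2-2)}\sin(\xi\cdot z).
\]
Call $\theta$ \emph{admissible} if $\sup|G_\theta|\le1/60$. We shall see in a moment that $f_\theta$ is then a probability density. In this section $z_1,\dots,z_n$ have density $f_\theta$, and $z_0$ is centred normal with covariance $s_0^2I$, where
\[
s_0^2\ge 1/(2R).
\]
The scores of the observation $y=(y_1,\dots,y_{t_*})$ are
\[
S_\xi=\E_\theta\Big[\sum_{j=1}^n\frac{\sin(\xi\cdot z_j)}{1+g_\theta(z_j)}\,\Big|\,y\Big].
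\]
Indeed, for bounded $h$ the expectation $\E_\theta h(y)$ is a polynomial in $\theta$, with partial derivatives $\E_\theta[h(y)S_\xi]$. If all of $z$ were observed, the trace of the Fisher information would be of order $nR^{2m}$. Put
\[
\Lambda=2\log(nR^k),\qquad V=(R\sqrt\Lambda)^m .
\]

\begin{theorem}\label{th.fisher}
For every query scheme and every admissible $\theta$,
\[
\sum_{\xi\in\Xi}\E_\theta S_\xi^2\le CnV .
\]
\end{theorem}

The proof occupies the next three subsections. We fix $\theta$ and drop it from the notation.

\subsection{Smooth and rough copies}

Put $\lambda=1/30$ and $\delta=1/R$. Let $\gamma_\delta$ be the centred normal density with covariance $(1-\delta^2)I$, and define
\[
\tilde f(x)=\gamma_\delta(x)\big\{1+\lambda^{-1}G\big(x/(1-\delta^2)\big)\big\}.
\]
As $G$ is odd, this is a probability density, and $1/2\le\tilde f/\gamma_\delta\le3/2$. If $x\sim\gamma_\delta$ and $z=x+\delta\zeta$ with $\zeta$ standard normal, then $x$ given $z$ is normal with mean $(1-\delta^2)z$ and covariance $\delta^2(1-\delta^2)I$. It follows that $\E[G(x/(1-\delta^2))\mid z]=g(z)$. Thus $|g|\le\lambda/2$, and the convolution of $\tilde f$ with the law of $\delta\zeta$ is $\gamma(1+g/\lambda)$.

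We may therefore generate the data as follows. Put each $i\in\{1,\dots,n\}$ in a set $T$ independently with probability $\lambda$. Take independent $x_i\sim\tilde f$ for $i\in T$, and independent standard normal vectors $\zeta_i$. Set
\[
z_0=s_0\zeta_0,\qquad z_i=\zeta_i\quad(i\notin T),\qquad z_i=x_i+\delta\zeta_i\quad(i\in T).
\]
The copies in $T$ are the rough ones. Given $z$, the events $i\in T$ are independent and
\begin{equation}\label{eq.posterior}
\mathbb P(i\in T\mid z)=\frac{\lambda+g(z_i)}{1+g(z_i)}\le\frac1{20}.
\end{equation}
In particular
\begin{equation}\label{eq.score}
S_\xi=\frac1{1-\lambda}\operatorname{Im}\E\Big[\sum_{j\notin T}e^{\ii\xi\cdot z_j}\,\Big|\,y\Big].
\end{equation}
If $R^2\le4\Lambda$ we are already done. The variables $1_{j\notin T}\sin(\xi\cdot z_j)$ are independent and centred, so the sum in Theorem \ref{th.fisher} is at most $CnD\le CnV$. From now on $R^2>4\Lambda$, so that $|\xi|^2>\Lambda$ on $\Xi$.

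Write $\omega=(x,\zeta)$, and let $p_T$ be its density given $T$. Let $L_t$ be the span of $v_1,\dots,v_t$, with $L_0=\{0\}$. Put $\mathcal G_t=\sigma(T,y_1,\dots,y_t)$ and $\mathcal F_t=\sigma(\mathcal G_t,x)$. Notice that $L_t$ is $\mathcal G_{t-1}$-measurable. Each query is a fixed linear functional once the past is given. By induction on $t$, the law of $\omega$ given $\mathcal G_t$ therefore has density proportional to $p_T$ on the affine subspace determined by the first $t$ answers. Given $\mathcal F_t$, the vector $\zeta$ is normal, and
\begin{equation}\label{eq.variance}
\operatorname{Var}(b\cdot z\mid\mathcal F_t)=\min_{v\in L_t}\|b-v\|_T^2,\qquad
\|b\|_T^2:=s_0^2|b_0|^2+\sum_{i\notin T}|b_i|^2+\delta^2\sum_{i\in T}|b_i|^2 .
\end{equation}
Here and below, sums over $i$ run over $\{1,\dots,n\}$.

Let $\xi^{(j)}$ be the vector equal to $\xi$ in block $j$ and zero elsewhere. Let $T'\subset\{1,\dots,n\}\setminus\{j\}$ be any set. Say that $\xi\in\Xi$ is \emph{exposed} at copy $j$ and time $t$, relative to $T'$, if
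\[
\min_{v\in L_t}\|b-v\|_{T'}^2\le\Lambda
\]
either for $b=\xi^{(j)}$, or for $b=\xi^{(j)}-\xi^{(l)}$ with some $l\notin T'\cup\{j\}$. For $T'=T$ this says that the phase $\xi\cdot z_j$ has become nearly known, either by itself or relative to another smooth copy. Let $\Xi_j(t,T')$ be the set of exposed frequencies. It is empty at $t=0$, increases with $t$, and depends on the data only through $L_t$. Put
\[
\tau_j(T')=\min\{t:|\Xi_j(t,T')|>V\},
\]
with $\min\emptyset=\infty$. For $j\notin T$, write $\tau_j=\tau_j(T)$, and let $\tau_{j,\xi}$ be the first time at which $\xi\in\Xi_j(t,T)$. Before time $\tau_j$ at most $V$ frequencies are exposed at copy $j$, which we can afford. At time $\tau_j$ we use the kicks.

\subsection{The disturbance caused by measurement}

We need a bound that goes back to the random walk method of \cite{Frankl}; see \cite{FLST} for the theory of cross-intersecting families. A short proof is included.

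\begin{lemma}\label{lem.intersect}
Let $\mu$ be the law of a random subset of a finite set, whose elements are included independently with odds at most $\varrho\le1$. If $|A\cap B|\ge\nu$ for all $A\in\mathcal A$ and $B\in\mathcal B$, then $\mu(\mathcal A)\mu(\mathcal B)\le\varrho^{2\nu}$.
\end{lemma}

\begin{proof}
We use induction on the size of the ground set. The empty ground set and the case $\nu\le0$ are trivial. Fix an element, with odds $o\le\varrho$. Let $a_1,a_0$ be the conditional probabilities of $\mathcal A$ given that it is present or absent, divided by $\varrho^\nu$. Define $b_1,b_0$ likewise for $\mathcal B$. By induction $a_0b_0$, $a_0b_1$, $a_1b_0$ and $o^2a_1b_1$ are all at most $1$. The first and last have product at most $o^2$, and hence sum at most $1+o^2$. So $(a_0+oa_1)(b_0+ob_1)\le(1+o)^2$, which is the claim.
\end{proof}

\begin{lemma}\label{lem.kicks}
On the event $\{j\notin T,\ \tau_j=t\}$ one can choose, in a $\mathcal G_{t-1}$-measurable way, translations $\bar u_1,\dots,\bar u_k$ of $\omega$ which translate $z$ by vectors $u_1,\dots,u_k\in JL_t$, with the following properties.
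\begin{enumerate}
\item[(i)] For $s\in[0,1]^k$ let $r_j(s)=p_T(\omega+\sum_\alpha s_\alpha\bar u_\alpha)/p_T(\omega)$, and let $r_j(s)=0$ if $j\in T$ or $\tau_j=\infty$. Then $\E\, r_j(s)^2\le C$.
\item[(ii)] Let $\mu_j(\xi)=(\xi\cdot u_{\alpha,j})_{\alpha\le k}$, where $u_{\alpha,j}$ is block $j$ of $u_\alpha$. Every unit cube of $\R^k$ contains $\mu_j(\xi)$ for at most $CV$ frequencies $\xi\in\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a substitute for $T$.} For a set $A\not\ni j$ with $\tau_j(A)<\infty$, define
\[
\nu(A)=\min\{|A\cap T'|:\ j\notin T',\ \tau_j(T')\le\tau_j(A)\}.
\]
Condition on $z$. This fixes the entire sequence of queries, and so the functions $\tau_j(\cdot)$ and $\nu(\cdot)$. Suppose that $\nu(A)$ and $\nu(A')$ are both at least $\nu_0$, with $\tau_j(A')\le\tau_j(A)$, say. Then $A'$ competes in the definition of $\nu(A)$, so $|A\cap A'|\ge\nu_0$. Lemma \ref{lem.intersect} with $\mathcal A=\mathcal B$, together with \eqref{eq.posterior}, gives
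\[
\mathbb P\big(j\notin T,\ \tau_j<\infty,\ \nu(T)\ge\nu_0\big)\le19^{-\nu_0}.
\]
Consequently
\begin{equation}\label{eq.nu}
\E\big[9^{\nu(T)};\ j\notin T,\ \tau_j<\infty\big]\le C .
\end{equation}
On $\{j\notin T,\tau_j=t\}$ choose $T'$ attaining $\nu(T)$. It is determined by $T$ and $L_t$. Ties, here and below, are broken by a fixed ordering.

\emph{Step 2: the kicks.} The union of the closed unit cubes centred at the points of $\Xi_j(t,T')$ has volume greater than $V$. Choose $\eta_1,\dots,\eta_k$ in this union to maximize the absolute value of their determinant. By Cramer's rule the union lies in $\{\sum c_\alpha\eta_\alpha:|c_\alpha|\le1\}$, so
\begin{equation}\label{eq.det}
|\det(\eta_1,\dots,\eta_k)|\ge2^{-k}V .
\end{equation}
Let $\xi_\alpha$ be the centre of a cube containing $\eta_\alpha$. Since it is exposed relative to $T'$, there is a vector
\[
b_\alpha=\xi_\alpha^{(j)}-\xi_\alpha^{(l_\alpha)}+e_\alpha\in L_t,\qquad\|e_\alpha\|_{T'}^2\le\Lambda,
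\]
where the middle term may be absent. Put $u_\alpha=Jb_\alpha/(R\sqrt\Lambda)$, and let
\[
B=T\cap\big(T'\cup\{l_1,\dots,l_k\}\big),\qquad|B|\le\nu(T)+k .
\]
Define $\bar u_\alpha$ to produce the translation $u_\alpha$ by moving $x_i$ in the blocks $i\in B$, and by moving $\zeta_i$ in all other blocks.

We claim that $|\bar u_\alpha|\le C$. First, $\sum_i|b_{\alpha,i}|^2\le4R^2+2\Lambda/\delta^2\le CR^2\Lambda$. This deals with the blocks in $B$ and those outside $T$. Second, a block $i\in T\setminus B$ is not in $T'$ and is none of $j,l_1,\dots,l_k$. So $\sum_{i\in T\setminus B}|b_{\alpha,i}|^2\le\Lambda$, and these blocks contribute at most $\Lambda/(\delta^2R^2\Lambda)=1$ to $|\bar u_\alpha|^2$. Finally $|b_{\alpha,0}|^2\le\Lambda/s_0^2$, so block $0$ contributes at most $1/(R^2s_0^4)\le4$.

\emph{Step 3: proof of (i).} Put $\bar u=\sum s_\alpha\bar u_\alpha$. By \eqref{eq.isotropy}, it is parallel to the affine subspace carrying the law of $\omega$ given $\mathcal G_{t-1}$. On any line in direction $\bar u$, the density $p_T$ is a constant times a normal density times $\prod_{i\in B}(\tilde f/\gamma_\delta)(x_i)$. The normal density has all variances between $3/4$ and $1$, and the product lies between $(1/2)^{|B|}$ and $(3/2)^{|B|}$. Integrating along the line gives
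\[
\int\frac{p_T(\omega+\bar u)^2}{p_T(\omega)}\le9^{|B|}e^{4|\bar u|^2/3}\int p_T(\omega).
\]
Hence $\E[r_j(s)^2\mid\mathcal G_{t-1}]\le C9^{\nu(T)}$ on $\{j\notin T,\tau_j=t\}$. Sum over $t$ and use \eqref{eq.nu}.

\emph{Step 4: proof of (ii).} If $\mu_j(\xi)$ and $\mu_j(\xi')$ lie in one unit cube, then $|(\xi-\xi')\cdot Jb_{\alpha,j}|\le R\sqrt\Lambda$ for all $\alpha$. As $j\notin T'$, we have $|b_{\alpha,j}-\eta_\alpha|\le C\sqrt\Lambda$. Also $|\xi-\xi'|\le2R$ and $|\eta_\alpha|\le CR$. So the unit cube centred at $\xi-\xi'$ lies in
\[
\{e\in\R^k:\ |e\cdot J\eta_\alpha|\le CR\sqrt\Lambda\ \text{ for all }\alpha\}.
\]
By \eqref{eq.det}, this set has volume at most $C(R\sqrt\Lambda)^k/V=CV$. For fixed $\xi'$ the cubes have disjoint interiors, and (ii) follows.
\end{proof}

\subsection{Averaging the score}

We now complete the proof of Theorem \ref{th.fisher}. Let
\[
\hat r_j(\mu)=\int_{[0,1]^k}e^{\ii\mu\cdot s}r_j(s)\,ds .
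\]
Put $\psi_{j,\xi}=0$ for $j\in T$. For $j\notin T$, put
\[
\psi_{j,\xi}=\begin{cases}
e^{\ii\xi\cdot z_j}&\text{if }\tau_{j,\xi}<\tau_j,\\
e^{\ii\xi\cdot z_j}\,\hat r_j(\mu_j(\xi))&\text{if }\tau_j\le\tau_{j,\xi}\text{ and }\tau_j<\infty,\\
0&\text{if }\tau_j=\tau_{j,\xi}=\infty .
\end{cases}
\]
We show that these variables can replace the terms of \eqref{eq.score}, that they are small, and that they are nearly orthogonal.

\emph{Replacement.} The event $\{j\notin T,\ \tau_j=t\le\tau_{j,\xi}\}$ belongs to $\mathcal G_{t-1}$. On it, translating $z$ by a vector of $JL_t$ changes none of the answers, past or future. This follows from \eqref{eq.isotropy} by induction along the sequence of queries. For bounded $h$, a change of variables in the conditional law of $\omega$ therefore gives
\[
\E\big[h(y)e^{\ii\xi\cdot z_j}\mid\mathcal G_{t-1}\big]
=\E\big[h(y)e^{\ii\xi\cdot z_j}e^{\ii\mu_j(\xi)\cdot s}r_j(s)\mid\mathcal G_{t-1}\big]
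\]
on that event, and we may integrate over $s$. In the third case of the definition, \eqref{eq.variance} gives $|\E[e^{\ii\xi\cdot z_j}\mid\mathcal F_{t_*}]|\le e^{-\Lambda/2}$. Altogether
\begin{equation}\label{eq.replace}
\big|\E[1_{j\notin T}e^{\ii\xi\cdot z_j}-\psi_{j,\xi}\mid y]\big|\le e^{-\Lambda/2}.
\end{equation}

\emph{Size.} At most $V$ frequencies fall in the first case. For the second, apply the Sobolev embedding on each cube $\mathcal Q$ of the integer lattice, and then Plancherel's theorem to the functions $s^ar_j(s)$, where $a$ is a multi-index. This gives
\[
\sum_{\mathcal Q}\sup_{\mathcal Q}|\hat r_j|^2\le C\sum_{|a|\le k}\|\partial^a\hat r_j\|_2^2\le C\int_{[0,1]^k}r_j(s)^2ds .
\]
By both parts of Lemma \ref{lem.kicks},
\begin{equation}\label{eq.diag}
\sum_{\xi\in\Xi}\E|\psi_{j,\xi}|^2\le CV .
\end{equation}

\emph{Orthogonality.} Let $j\ne l$, and put $\sigma_j=\min(\tau_j,\tau_{j,\xi})$. The product $\psi_{j,\xi}\bar\psi_{l,\xi}$ vanishes unless $j,l\notin T$ and $t=\max(\sigma_j,\sigma_l)$ is finite. Fix $t\ge1$. This event belongs to $\mathcal G_{t-1}$. So do the cases that apply to $j$ and to $l$, and any kicks they use. At time $t-1$ the frequency $\xi$ is not yet exposed at one of the two copies. By \eqref{eq.variance},
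\[
\operatorname{Var}\big(\xi\cdot(z_j-z_l)\mid\mathcal F_{t-1}\big)>\Lambda .
\]
Given $\mathcal F_{t-1}$, any ratio $r_j(s)$ or $r_l(s')$ that occurs is the exponential of a real affine function of $\zeta$. For jointly normal real variables $X,X'$ one has
\[
|\E e^{\ii X+X'}|=e^{-\operatorname{Var}(X)/2}\,\E e^{X'} .
\]
Apply this conditionally, integrate over $s$ and $s'$, and sum over $t$. With Lemma \ref{lem.kicks}(i) we obtain
\begin{equation}\label{eq.cross}
|\E\psi_{j,\xi}\bar\psi_{l,\xi}|\le e^{-\Lambda/2}\,\E\Big[\Big(1+\int r_j\Big)\Big(1+\int r_l\Big)\Big]\le Ce^{-\Lambda/2}.
\end{equation}

Combining \eqref{eq.score} and \eqref{eq.replace}--\eqref{eq.cross},
\[
\sum_\xi\E S_\xi^2\le C\big(nV+Dn^2e^{-\Lambda/2}\big)\le CnV,
\]
because $e^{-\Lambda/2}=1/(nR^k)$. This proves Theorem \ref{th.fisher}. \qed

\subsection{From information to risk}

We use a variant of the van Trees argument \citep{GL} which respects convex constraints. Let $\Gamma$ be the standard normal law on $\R^D$. Two classical facts are needed. If $\mathcal C$ is symmetric and convex and $\mathcal H$ is a symmetric slab, then $\Gamma(\mathcal C\cap\mathcal H)\ge\Gamma(\mathcal C)\Gamma(\mathcal H)$ \citep{Khatri,Sidak}. If $X\sim\Gamma$, then $\E\operatorname{dist}(X,\mathcal C)^2\le2\log(1/\Gamma(\mathcal C))$, by the transportation inequality of \cite{Talagrand} applied to $\Gamma(\cdot\mid\mathcal C)$. We also recall a consequence of Bernstein's inequality. The supremum of a trigonometric polynomial of degree at most $R$ on $\R^k$ is at most twice its maximum over a fixed grid of $CD$ points.

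\begin{proposition}\label{prop.risk}
Let $\mathcal C_0$ be a closed symmetric convex subset of $\{|x|\le2\sqrt D\}$ with $\Gamma(\mathcal C_0)\ge1/4$. Let $0<w\le1$ and
\[
0<a\le c_0\min\Big\{1,\Big(\frac{R^{3m}}{wn\Lambda^{m/2}}\Big)^{1/2}\Big\},
\]
where $c_0$ is a small constant. There is a compact set $\Theta\subset aD^{-1/2}\mathcal C_0$ of admissible parameters with the following property. For every randomized query scheme with at most $n$ blocks of density $f_\theta$, and at most $wn$ on average, and for every estimator $\hat\theta$,
\[
\sup_{\theta\in\Theta}\E_\theta|\hat\theta-\theta|^2\ge a^2/8 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of $x\in\mathcal C_0$ such that $|G_x|\le C_1\sqrt D$ at all grid points. Under $\Gamma$, each value of $G_x$ is centred normal with variance at most $CD$. For $C_1$ and $R_0$ large, the slab inequality gives $\Gamma(\mathcal C)\ge e^{-D/16}$. Put $\Theta=aD^{-1/2}\mathcal C$. Its elements are admissible if $c_0$ is small. Projecting if necessary, we may assume that $Y=\sqrt D\,\hat\theta/a$ takes values in $\mathcal C$.

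Let $\pi$ be the Euclidean projection onto $\mathcal C$. Draw $X\sim\Gamma$ and take $\theta=aD^{-1/2}\pi(X)$. Since $\pi$ is $1$-Lipschitz, its Jacobian $H$ exists almost everywhere and has norm at most $1$. Gaussian integration by parts gives
\[
\E\langle X,Y\rangle=aD^{-1/2}\,\E\langle H(X)Y,S\rangle,
\]
where $S$ is the score vector given the randomization. We have $|Y|\le2\sqrt D$, and $\E|S|^2\le CwnV$ by Theorem \ref{th.fisher}. Hence $\E\langle X,Y\rangle\le2a(CwnV)^{1/2}\le D/4$, for $c_0$ small. It follows that $\E|Y-X|^2\ge D/2$. On the other hand $\E|X-\pi(X)|^2\le D/8$. The triangle inequality in $L_2$ gives $\E|Y-\pi(X)|^2\ge D/8$.
\end{proof}

\section{Density matrix estimation}\label{sec.estimation}

Let $\Pi$ be the projection onto the states with fewer than $N$ photons in each mode. Its rank is $d=N^m$. Let $\mathcal S_N$ be the set of density matrices with $\rho=\Pi\rho\Pi$.

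\subsection{Pattern function projection estimation}

Take first $m=1$. Homodyne detection draws $\Phi$ uniformly from $[0,\pi]$ and returns the result $X$ of measuring $\mathbf X_\Phi=\mathbf Q\cos\Phi+\mathbf P\sin\Phi$. The matrix of pattern functions is
\[
F(x,\phi)=\frac12\int_\R|t|\,\Pi e^{\ii t(\mathbf X_\phi-x)}\Pi\,dt ,
\]
and Fourier inversion gives $\E F(X,\Phi)=\Pi\rho\Pi$; see \cite{AGG}. For $m$ modes we use independent phases and the tensor product of these matrices. The estimator $\hat\rho^{(N,n)}$ is their average over the sample.

\begin{proposition}\label{prop.upper}
For every state, $\E\|\hat\rho^{(N,n)}-\Pi\rho\Pi\|_1\le C\sqrt{d^3/n}$.
\end{proposition}

\begin{proof}
It suffices to show $\|F(x,\phi)\|_2^2\le CN^2$ for one mode. The mean squared Hilbert--Schmidt error is then at most $Cd^2/n$, and $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_2$. By rotation we may take $\phi=0$.

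The annihilation operator preserves the range of $\Pi$ and has norm at most $\sqrt N$ there. Normal ordering thus bounds the operator norm of $\Pi e^{\ii t\mathbf Q}\Pi$ by $\exp(-t^2/4+|t|\sqrt{2N})$. So the part of the integral with $|t|>t_0=8\sqrt{2N}$ has Hilbert--Schmidt norm at most $C\sqrt N$.

The rest is $\Pi K_{t_0}(\mathbf Q-x)\Pi$, where $K_{t_0}(x)=\frac12\int_{-t_0}^{t_0}|t|e^{\ii tx}dt$ and $\int K_{t_0}^2\le Ct_0^3$. A unit vector $\varphi$ in the range of $\Pi$ satisfies $\sup|\varphi|^2\le2\|\varphi\|\|\varphi'\|\le2\sqrt{2N}$. Hence the Hermite functions satisfy $\sum_{i<N}\varphi_i(q)^2\le2\sqrt{2N}$ for all $q$, and
\[
\|K_{t_0}(\mathbf Q-x)\Pi\|_2^2=\int K_{t_0}(q-x)^2\sum_{i<N}\varphi_i(q)^2\,dq\le CN^2. \qedhere
\]
\end{proof}

\subsection{Estimation with arbitrary Gaussian protocols}

We now realize the densities $f_\theta$ as Wigner functions. Let $M$ be a large integer and put $R=M/3$. Define $\sigma^2>1/2$, $\kappa$ and $h$ by
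\[
\sigma^2-\frac1{4\sigma^2}=\frac M{2\pi},\qquad\kappa=\sqrt{\sigma^4-1/4},\qquad h=\sigma/\kappa .
\]
Then $h^2=2\pi/M$ and $M/(2\pi)\le\sigma^2\le R$. Let $\rho_0$ be the thermal state whose Wigner function has covariance $\sigma^2I$. It has $\sigma^2-1/2$ photons per mode on average. Its two-point function is $\Tr\rho_0^{1/2}\bZ_a\rho_0^{1/2}\bZ_b=\kappa\delta_{ab}$, so Wick's formula gives
\begin{equation}\label{eq.wick}
\Tr\rho_0^{1/2}U(u')\rho_0^{1/2}U(u)=\exp\big\{-\tfrac12\sigma^2(|u|^2+|u'|^2)-\kappa\,u\cdot u'\big\}.
\end{equation}
Complete the square in $u$. In the rescaled variable $z/\sigma$, the operator $\rho_0^{1/2}U(h\xi)\rho_0^{1/2}$ is seen to have Wigner function $c_\xi\gamma(z)e^{\ii\xi\cdot z}$, where
\[
c_\xi=\exp\{-h^2|\xi|^2/(8\sigma^2)\}\in[e^{-1},1]\qquad(|\xi|\le R).
\]
Therefore
\[
\rho_\theta=\rho_0^{1/2}(1+A_\theta)\rho_0^{1/2},\qquad A_\theta=\sum_{\xi\in\Xi}c_\xi^{-1}\theta_\xi\sin(h\xi\cdot\bZ),
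\]
has rescaled Wigner function $f_\theta$, and in particular trace one. If the operator norm $\|A_\theta\|$ is at most $1$, it is a state and $\rho_\theta\le2\rho_0$. The rescaled vacuum has variance $1/(2\sigma^2)\ge1/(2R)$, as required in Section \ref{sec.info}.

\begin{lemma}\label{lem.thermal}
(i) $\Gamma\{x:\|A_x\|\le C_2\sqrt D\}\ge1/2$ for a constant $C_2$.

(ii) $\|\rho_\theta-\rho_{\theta'}\|_1\,\|A_{\theta-\theta'}\|\ge c\,|\theta-\theta'|^2$.
\end{lemma}

\begin{proof}
(i) The algebra generated by the $U(h\xi)$, $\xi\in\Z^k$, has $m$ mutually commuting pairs of unitary generators. The members of each pair commute up to a primitive $M$th root of unity. Every irreducible representation therefore has the form $U(h\xi)\mapsto e^{\ii t\cdot\xi}B_\xi$ for some $t\in[0,2\pi]^k$. Here the $B_\xi$ are, up to fixed phases, the clock and shift matrices of size $M^m$. The norm $\|A_x\|$ is at most the supremum over $t$ of the norms of its images $A_x(t)$.

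The points of $\pm\Xi$ are distinct modulo $M$, so the corresponding $B_\xi$ are orthogonal in the Hilbert--Schmidt sense. Bessel's inequality gives $\sum_{\xi\in\pm\Xi}|\langle\varphi,B_\xi\varphi\rangle|^2\le M^m$ for a unit vector $\varphi$. Under $\Gamma$, the variable $\langle\varphi,A_x(t)\varphi\rangle$ is thus centred normal with variance at most $CM^m$. Take a union bound over the grid of $CD$ values of $t$, and over a $1/4$-net of at most $9^{2M^m}$ unit vectors. This gives $\|A_x\|\le CM^m\le C_2\sqrt D$ with probability at least $1/2$.

(ii) With $A=A_{\theta-\theta'}$, the left side is at least $\Tr\rho_0^{1/2}A\rho_0^{1/2}A$. By \eqref{eq.wick},
\[
\Tr\rho_0^{1/2}U(h\xi)\rho_0^{1/2}U(-h\xi')=c'_\xi c'_{\xi'}\exp\{-\tfrac12\kappa h^2|\xi-\xi'|^2\},
\]
where $c'_\xi=\exp\{-(\sigma^2-\kappa)h^2|\xi|^2/2\}\ge c_\xi$, and $1\le\kappa h^2\le2$. By Poisson summation, the Toeplitz matrix $\exp\{-\frac12\kappa h^2|\xi-\xi'|^2\}$ on $\Z^k$ has a periodized normal density as its symbol, up to a constant factor. It is therefore at least $c$ times the identity.
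\end{proof}

Apply Proposition \ref{prop.risk} with $\mathcal C_0=\{|x|\le2\sqrt D,\ \|A_x\|\le C_2\sqrt D\}$, which has measure at least $1/4$. Decreasing $c_0$ if necessary, we have $\|A_\theta\|\le C_2a\le1$ on $\Theta$. Consider the states
\[
\rho_\theta^w=w\rho_\theta+(1-w)|0\rangle\langle0| .
\]
Given an estimator $\hat\rho$, let $\hat\theta\in\Theta$ minimize $\|\hat\rho-\rho^w_{\hat\theta}\|_1$. By Lemma \ref{lem.thermal}(ii),
\[
2\|\hat\rho-\rho^w_\theta\|_1\ge w\|\rho_{\hat\theta}-\rho_\theta\|_1\ge cw|\hat\theta-\theta|^2/a .
\]
Take the largest permitted $a$, and use Lemma \ref{lem.classical} with the remarks after it. For every Gaussian protocol and every estimator we obtain
\begin{equation}\label{eq.thermal.risk}
\sup_{\theta\in\Theta}\E\|\hat\rho-\rho^w_\theta\|_1\ge cw\min\Big\{1,\Big(\frac{R^{3m}}{wn\Lambda^{m/2}}\Big)^{1/2}\Big\}.
\end{equation}

\begin{theorem}\label{th.trace}
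Let $N\ge2$, $n\ge1$, $d=N^m$ and $\ell=\log(enN)$. The Gaussian minimax risk over $\mathcal S_N$ satisfies
\[
c\min\Big\{1,\sqrt{\frac{d^3}{n\,\ell^{7m/2}}}\Big\}\le\inf\sup_{\rho\in\mathcal S_N}\E\|\hat\rho-\rho\|_1\le C\sqrt{\frac{d^3}n}.
\]
The upper bound is attained by homodyne detection and the pattern function projection estimator.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop.upper}. For the lower bound we may assume, at the cost of a factor $2$, that $\hat\rho$ is a state. Let $C_3$ be a large constant. Put $M=\lfloor3N/(C_3\ell)\rfloor$ and $R=M/3$.

If $R<R_0$, then $d^3\le C\ell^{3m}$, and it suffices to prove the lower bound $c/\sqrt n$. Mixtures of two fixed orthogonal states form a Bernoulli experiment, which gives this bound for arbitrary measurements.

Otherwise use \eqref{eq.thermal.risk} with $w=1$. Since $\Lambda\le4m\ell$, its right side has the required order. It is also at least $c/(nN)$, with $c$ independent of $C_3$. It remains to move the states into $\mathcal S_N$. The photon numbers of $\rho_0$ are geometric, so
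\[
\Tr(1-\Pi)\rho_\theta\le2me^{-N/\sigma^2}\le2m(enN)^{-C_3}.
\]
The state $\Pi\rho_\theta\Pi/\Tr\Pi\rho_\theta$ therefore lies within $C(enN)^{-C_3/2}$ of $\rho_\theta$ in trace norm. Substituting it for $\rho_\theta$ changes the law of the data in total variation, and hence the risk, by at most $Cn(enN)^{-C_3/2}$. For large $C_3$ this is less than half the right side of \eqref{eq.thermal.risk}.
\end{proof}

So for all $\varepsilon$ below a constant, a Gaussian protocol with risk at most $\varepsilon$ needs
\[
n\ge\frac{c\,d^3}{\varepsilon^2\log^{7m/2}(N/\varepsilon)}
\]
copies. With unrestricted measurements $Cd^2/\varepsilon^2$ copies suffice \citep{OW}.

\begin{corollary}\label{cor.energy}
Let $E\ge1$ and $0<\varepsilon\le\varepsilon_0(m)$. Suppose that a Gaussian protocol has trace norm risk at most $\varepsilon$ on all states with mean photon number at most $E$ in each mode. Then
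\[
n\ge\frac{c\,E^{3m}}{\varepsilon^{3m+1}\log^{m/2}(E/\varepsilon)} .
\]
For fixed $\varepsilon$, order $E^{3m}$ copies suffice with homodyne detection, and order $E^{2m}$ with unrestricted measurements.
\end{corollary}

\begin{proof}
Take $w=C_4\varepsilon$ with $C_4$ large, and $M=\lfloor3E/(2w)\rfloor$. The states $\rho^w_\theta$ have mean photon number at most $2wR\le E$ in each mode. By \eqref{eq.thermal.risk} we must have $wn\Lambda^{m/2}\ge R^{3m}$. We may assume $n\le(E/\varepsilon)^{3m+1}$, and then $\Lambda\le C\log(E/\varepsilon)$. This gives the lower bound. For the upper bounds take $N$ of order $E/\varepsilon^2$ and use $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{mE/N}$. Then apply Proposition \ref{prop.upper}, or the finite-dimensional collective estimator as in \cite{Mele}.
\end{proof}

\subsection{Wigner function estimation}

Let $\|W\|_\beta^2=\int(1+|u|^2)^\beta|\widetilde W(u)|^2du$, where $\widetilde W$ is the Fourier transform. Fix $\beta>m$ and $B>\|W_0\|_\beta$, and consider all states with $\|W_\rho\|_\beta\le B$. We estimate $W_\rho$ on the window $\mathcal D=[-3,3]^{k}$, with loss $\int_{\mathcal D}|\widehat W-W_\rho|^2$. Constants may now depend on $\beta$ and $B$.

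For homodyne data, the usual kernel estimator at $z=(q_1,p_1,\dots,q_m,p_m)$ is the sample average of
\[
\prod_{i=1}^m\frac1{2\pi}K_R(q_i\cos\Phi_i+p_i\sin\Phi_i-X_i).
\]
Its expectation is $W_\rho$ with the Fourier transform restricted to a product of discs of radius $R$. Its squared bias is thus at most $CR^{-2\beta}$. Since $\int K_R^2\le CR^3$, its integrated variance on $\mathcal D$ is at most $CR^{3m}/n$. Balancing the two gives the rate $n^{-2\beta/(2\beta+3m)}$. For $m=1$ this is the rate familiar from emission tomography \citep{JS}.

This rate is not imposed by quantum mechanics. The parity operator displaced to $z$ has outcomes $\pm1$ with mean $\pi^mW_\rho(z)$ \citep{Royer}. Measure it at points drawn uniformly from $[-4,4]^k$. Let $\chi$ be a smooth function supported inside this cube and equal to $1$ on $\mathcal D$. Each Fourier coefficient of $\chi W_\rho$ then has an unbiased estimator with variance at most $C/n$. Keeping the frequencies below $R$ gives risk $C(R^{2m}/n+R^{-2\beta})$, and so the faster rate $n^{-2\beta/(2\beta+2m)}$. No Gaussian protocol achieves such an improvement.

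\begin{theorem}\label{th.wigner}
For $\beta>m$ and all large $n$, the Gaussian minimax risk satisfies
\[
c\,\big(n\log^{m/2}n\big)^{-\frac{2\beta}{2\beta+3m}}\le\inf\sup_{\|W_\rho\|_\beta\le B}\E\int_{\mathcal D}|\widehat W-W_\rho|^2\le Cn^{-\frac{2\beta}{2\beta+3m}} .
\]
The upper bound is attained by homodyne detection and the kernel estimator.
\end{theorem}

\begin{proof}
Only the lower bound remains. Let $R^{2\beta+3m}=n\log^{m/2}n$, and $a=c_1R^{-\beta}$ with $c_1$ small. Then $a$ is permitted in Proposition \ref{prop.risk}, with $w=1$. Apply that proposition with
\[
\mathcal C_0=\{|x|\le2\sqrt D,\ \max_\xi|x_\xi|\le2\sqrt{\log D}\}.
\]
On $\Theta$ we have $|\theta_\xi|\le2a\sqrt{(\log D)/D}\le1/D$ for large $n$, because $\beta>m$.

Let $|b\rangle$ be the coherent state with Wigner function $W_0(z-b)$. The operator $|b\rangle\langle-b|$ has Wigner function $W_0(z)e^{\pm2\ii z\cdot Jb}$, with a sign fixed by convention. For each $\xi\in\Xi$ we can therefore choose $b$ so that
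\[
H_\xi=\frac{|b\rangle\langle-b|-|-b\rangle\langle b|}{2\ii}
\]
has Wigner function $W_0(z)\sin(\sqrt2\,\xi\cdot z)$. Put $O_\xi=(|b\rangle\langle b|+|-b\rangle\langle-b|)/2$. Then $-O_\xi\le H_\xi\le O_\xi$, so for $\theta\in\Theta$ the operator
\[
\rho_\theta=\frac12|0\rangle\langle0|+\frac12\sum_{\xi\in\Xi}\Big(\frac{O_\xi}D+\theta_\xi H_\xi\Big)
\]
is a state. In the variable $\sqrt2z$, its Wigner function is an equal mixture of $f_\theta$ and a known mixture of translated vacua. The remarks after Lemma \ref{lem.classical} reduce any Gaussian protocol to a scheme covered by Proposition \ref{prop.risk}, with $s_0=1$.

The part of $W_{\rho_\theta}$ that does not depend on $\theta$ has norm at most $\|W_0\|_\beta$, by convexity. The Fourier transform of the other part is a combination of the functions $\exp(-|u\mp\sqrt2\xi|^2/4)$. Their sum is bounded uniformly in $u$, so the Cauchy--Schwarz inequality bounds the norm of this part by $CR^\beta|\theta|\le Cc_1$. For small $c_1$, all the states $\rho_\theta$ lie in our class.

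Finally, $\mathcal D$ contains a period cell of the functions $\sin(\sqrt2\,\xi\cdot z)$, and $W_0\ge c$ on it. Hence
\[
\int_{\mathcal D}|W_{\rho_\theta}-W_{\rho_{\theta'}}|^2\ge c|\theta-\theta'|^2 .
\]
Let $\hat\theta\in\Theta$ give the Wigner function closest to $\widehat W$ in $L_2(\mathcal D)$. Proposition \ref{prop.risk} shows that the maximal risk is at least $ca^2$.
\end{proof}

\section{Concluding remarks}

For the two problems studied here, entanglement, squeezing, memory and feed-forward can together save at most a logarithmic factor over ordinary homodyne tomography. Polynomial savings exist, but they require a non-Gaussian element in the apparatus. Several questions remain.

\begin{itemize}
\item \emph{Logarithms.} The factor $\Lambda^{m/2}$ comes from the threshold in the definition of exposure. The further factor $\ell^{3m}$ in Theorem \ref{th.trace} comes from truncating a thermal state. We do not know whether either is needed.

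\item \emph{Energy constraints.} Corollary \ref{cor.energy} determines the exponent of $E$. We do not claim that its exponent of $\varepsilon$ is optimal. The proof tells the observer which copies are in the vacuum, and this may give away too much.

\item \emph{Noisy observations.} Detector losses are Gaussian operations, so our lower bounds hold for every efficiency. They need not be sharp when all available detectors are inefficient and no squeezing is allowed.

\item \emph{Low rank.} Our least favourable states have positive Wigner functions. A pure non-Gaussian state never does, so the best Gaussian protocols for pure states call for a different method.

\item \emph{A few non-Gaussian operations.} It would be useful to know how many are needed to pass from $d^3$ to $d^2$ copies, and how all the bounds behave when the number of modes grows.
\end{itemize}

\end{document}
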